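\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\sectionfont{\normalsize\centering}
\subsectionfont{\footnotesize\centering}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}

\begin{document}
\begin{center}
\textbf{\textsf{Generic simplicity of the eigenvalues of linear elasticity}}
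\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent\textbf{Abstract:} We ask whether the multiple eigenvalues of a homogeneous elastic body can be removed by a small change of its shape. We prove that in dimensions two and three all positive eigenvalues are simple for a generic shape. This holds for every positive definite elasticity tensor, however anisotropic, and for clamped, traction-free and mixed boundary conditions.

It suffices to deform an arbitrarily small piece of the boundary. If this piece is traction-free, or if the material is isotropic, the result holds in every dimension.

The proof starts from an observation which Gerner used for optimal domains of the curl operator: the $L^2$-orthogonality of eigenfields can turn into pointwise orthogonality on the boundary. We show that for an eigenvalue which cannot be split this orthogonality reproduces itself under a family of linear flows, and that no positive definite elasticity tensor is compatible with all the resulting relations.

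\medskip
\noindent\textit{Keywords}: Linear elasticity, Lam\'e system, Spectral theory, Generic simplicity, Domain perturbation

\noindent\textit{2020 MSC}: 35J57, 35P05, 47A55, 49Q10, 74B05, 74E10}

\section{Introduction}
The free vibrations of an elastic body are described by the eigenvalues of the operator $-\operatorname{div}(\bC\eps(u))$, where $\eps(u)$ is the strain of the displacement $u$ and $\bC$ is the elasticity tensor. Balls and other symmetric bodies have multiple eigenvalues, and one expects these to disappear once the shape is perturbed. The issue matters in shape optimisation, because a multiple eigenvalue is in general not differentiable with respect to the domain \cite{Bu,CDM}, and in control theory, where a simple spectrum is a common hypothesis \cite{OZ1}.

For the scalar Laplacian generic simplicity goes back to Micheletti \cite{Mi}, Albert \cite{Al} and Uhlenbeck \cite{Uh}, and a systematic theory of boundary perturbations was built by Henry \cite{He}. Systems are harder. Ortega and Zuazua \cite{OZ2} treated the Stokes system in the plane, and the three-dimensional case was settled fifteen years later by Chitour, Kateb and Long \cite{CKL}. Other results perturb the metric or the coefficients instead of the domain, see \cite{EP} for the Hodge Laplacian on $3$-manifolds and \cite{LZ} for Maxwell's equations. For elasticity the first shape derivative is known \cite{Bu,CDM} and optimal shapes have been studied \cite{HLP}. To our knowledge, however, generic simplicity with respect to the domain has remained open, even for the isotropic Lam\'e system. We prove it here for all materials in the physical dimensions.

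Our starting point is the work of Gerner \cite{Ge} on domains which minimise the first curl eigenvalue. He noticed that on such a domain every first eigenfield obeys the same boundary identity, so that by polarisation two $L^2$-orthonormal eigenfields form an orthonormal pair at each boundary point. Differentiating this relation along the boundary he showed that the boundary would be flat, which is impossible, and he concluded that the eigenvalue is simple. The idea has since been applied to optimal domains for the Stokes and Maxwell operators \cite{HMP,HMPS}.

The same pointwise orthogonality holds for an eigenvalue which stays multiple under all small deformations (Lemma \ref{ortho}). For a scalar equation this is already a contradiction, but vector fields have room to be orthogonal. What we gain over the setting of optimal domains is that the orthogonality holds on every nearby domain, so that we can differentiate it with respect to the domain. Doing so once, along oscillating or concentrated deformations, is the method of \cite{He} and \cite{CKL}. For anisotropic materials one differentiation leaves us with half-space tensors which are not known explicitly. The main new ingredient is Proposition \ref{key}, which says that the set of all boundary relations is closed under differentiation along certain linear flows. On a traction-free boundary we follow such a flow to infinity, where it isolates a uniaxial stress. On a clamped boundary three relations suffice, and they are brought to a contradiction near a point of non-zero Gauss curvature. The half-space tensors themselves are classical, see \cite{BL,Ti}.

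\section{Main results}
\textbf{Conventions:} Throughout $d\geq2$, $\Sym$ is the space of real symmetric $d\times d$ matrices and $a\odot b:=\frac12(a\otimes b+b\otimes a)$. The products $a\cdot b$ and $\eps:\eps'$ are extended to complex arguments \emph{bilinearly}. An \textit{elasticity tensor} is a constant linear map $\bC:\Sym\to\Sym$ which is symmetric and positive definite. It is \textit{isotropic} if $\bC\eps=2\mu\eps+\lambda(\operatorname{tr}\eps)I$, in which case $\mu>0$ and $\lambda+\mu>0$. We write
\[
\eps(u):=\tfrac12(\nabla u+\nabla u^T),\qquad \sigma(u):=\bC\eps(u),\qquad Lu:=-\operatorname{div}\sigma(u).
\]
The symbol of $L$ is the acoustic tensor $A(\xi)$, the symmetric matrix given by
\begin{equation}\label{acoustic}
\eta\cdot A(\xi)\eta=\bC(\xi\odot\eta):(\xi\odot\eta).
\end{equation}

A \textit{body} is a bounded, connected Lipschitz domain $\Omega\subset\R^d$ together with a relatively open set $\Gamma_D\subseteq\partial\Omega$, which may be empty or all of $\partial\Omega$. With $N$ the outward unit normal we consider, in the usual weak sense,
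\begin{equation}\label{evp}
Lu=\Lambda u\text{ in }\Omega,\qquad u=0\text{ on }\Gamma_D,\qquad \sigma(u)N=0\text{ on }\partial\Omega\setminus\Gamma_D.
\end{equation}
By Korn's inequality the spectrum is discrete. Zero is an eigenvalue only if $\Gamma_D=\emptyset$, and then its eigenfields are the rigid motions. We list the positive eigenvalues with multiplicity as $\Lambda_1\leq\Lambda_2\leq\dots$

A \textit{window} is an open ball $B$ centred on $\partial\Omega$ such that, in a neighbourhood of $\bar B$, the boundary is a smooth hypersurface which is either contained in $\Gamma_D$ (\textit{clamped window}) or disjoint from $\Gamma_D$ (\textit{free window}). We set
\[
\cX(B):=\{X\in C^\infty(\R^d,\R^d)\mid \operatorname{supp}X\subseteq\bar B,\ \sup\|DX\|<1\}.
\]
With the $C^\infty$-topology this is an open subset of a Fr\'echet space and hence a Baire space. For $X\in\cX(B)$ the diffeomorphism $\id+X$ maps our body to a body $\Omega_X$, whose positive eigenvalues we denote by $\Lambda_k(X)$.

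\begin{thm}[Traction-free window]\label{T1}
Let $d\geq2$, let $\bC$ be any elasticity tensor and let $B$ be a free window of a body $\Omega$. Then the set of $X\in\cX(B)$ for which all positive eigenvalues of $\Omega_X$ are simple is residual, and in particular dense.
\end{thm}

\begin{thm}[Clamped window]\label{T2}
Let $B$ be a clamped window of a body $\Omega$. Suppose that $d\in\{2,3\}$ and $\bC$ is any elasticity tensor, or that $d\geq 2$ is arbitrary and $\bC$ is isotropic. Then the set of $X\in\cX(B)$ for which all eigenvalues of $\Omega_X$ other than zero are simple is residual, and in particular dense.
\end{thm}

The customary global form of the statement follows at once.

\begin{cor}[Generic bodies]\label{cor}
Let $d\in\{2,3\}$, let $\bC$ be any elasticity tensor, let $\Omega$ be a smooth, bounded, connected domain and let $1\leq r\leq\infty$. For a residual set of $C^r$-embeddings $\varphi:\bar\Omega\to\R^d$, all positive eigenvalues of $\varphi(\Omega)$ are simple, both for the clamped and for the traction-free problem.
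\end{cor}

\begin{rem}\label{sharp}
\begin{enumerate}
\item Positive definiteness cannot be weakened to strong ellipticity. For $\lambda=-\mu<0$ we have $L=-\mu\Delta$, so on every clamped body all multiplicities are divisible by $d$. For $d=2$ this tensor is even positive semidefinite.
\item We do not cover fully clamped anisotropic bodies in dimensions $d\geq4$.
\end{enumerate}
\end{rem}

Section \ref{S3} contains the part of the argument which is common to both theorems. They are proved in Sections \ref{S4} and \ref{S5}, and two algebraic lemmas are deferred to the appendix.

\section{Pointwise orthogonality and its variations}\label{S3}
\subsection{Solutions on a half-space}
Fix a unit vector $N$ and a real vector $\xi\neq0$ orthogonal to $N$. A \textit{decaying solution} is a function $w:(-\infty,0]\to\C^d$ which tends to zero at $-\infty$ and for which $e^{i\xi\cdot x}w(x\cdot N)$ is annihilated by $L$. Equivalently, $A(\xi-iN\partial_s)w=0$. The real polynomial $\det A(\xi+\tau N)$ has degree $2d$ in $\tau$ and no real zeros, so the decaying solutions form a $d$-dimensional space. Put $\eps_w:=i\xi\odot w+N\odot w'$. An integration by parts gives, for any two decaying solutions,
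\begin{equation}\label{energy}
\overline{v(0)}\cdot(\bC\eps_w(0))N=\int_{-\infty}^0\bC\eps_w:\overline{\eps_v}\,ds.
\end{equation}
If $\eps_w\equiv0$, then $e^{i\xi\cdot x}w(x\cdot N)$ is a complex rigid motion and therefore zero. Hence $w\mapsto w(0)$ is bijective, and we may define matrices $D(\xi)$ and $M(\xi)$, smooth in $(N,\xi)$, by
\[
w'(0)=D(\xi)w(0),\qquad (\bC\eps_w(0))N=M(\xi)w(0).
\]
By (\ref{energy}) the matrix $M(\xi)$ is Hermitian and positive definite, and clearly $M(-\xi)=\overline{M(\xi)}$. Consequently
\[
K(\xi):=M(\xi)^{-1}+M(-\xi)^{-1}
\]
is real, symmetric and positive definite. For a plane $\Pi\subseteq\R^d$ with orthonormal basis $e_1,e_2$ we define the positive definite matrix
\begin{equation}\label{G}
G(\Pi):=\frac1{2\pi}\int_0^\pi A(e_1\cos\theta+e_2\sin\theta)^{-1}d\theta,
\end{equation}
which does not depend on the basis. The next identity belongs to the formalism of Barnett and Lothe \cite{BL}. We include its short proof.

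\begin{lem}\label{BLlem}
If $|\xi|=1$ and $\Pi=\operatorname{span}\{N,\xi\}$, then $A(N)\big(D(\xi)+D(-\xi)\big)=G(\Pi)^{-1}$.
\end{lem}
\noindent\underline{Proof of Lemma \ref{BLlem}:} The function $g(s):=\frac1{2\pi}\int_\R e^{i\tau s}A(\xi+\tau N)^{-1}d\tau$ is continuous, tends to zero at $\pm\infty$ and solves $A(\xi-iN\partial_s)g=\delta_0I$. Thus $A(N)(g'(0^-)-g'(0^+))=I$. For $s\le0$ the columns of $g(s)$ are decaying solutions for $\xi$ and those of $g(-s)$ are decaying solutions for $-\xi$. Hence $g'(0^-)=D(\xi)g(0)$ and $-g'(0^+)=D(-\xi)g(0)$. Finally, the substitution $\tau=\tan\theta$ shows $g(0)=G(\Pi)$. $\square$

\medskip
We now attach to each type of window a space $Z$, a bilinear form on $Z$ and, for unit $\xi\perp N$, a linear map $Y(\xi):Z\to Z$.

\textit{Clamped window.} We set
\begin{equation}\label{Yc}
Z:=\C^d,\qquad\langle z,z'\rangle:=z\cdot A(N)z',\qquad Y(\xi):=D(\xi)+D(-\xi)=A(N)^{-1}G(\Pi)^{-1}.
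\end{equation}
The map $Y(\xi)$ is real and self-adjoint for this form.

\textit{Free window.} We let $Z$ be the complexification of $\Sym$ and set
\[
\langle z,z'\rangle:=z:\bC^{-1}z',\qquad S_N:=\{\varsigma\in\Sym\mid\varsigma N=0\}.
\]
We define $Y(\xi)z$ as the element of the complexification of $S_N$ with
\begin{equation}\label{Yf}
\langle Y(\xi)z,\varsigma\rangle=(\varsigma\xi)\cdot K(\xi)(z\xi)\quad\text{for all }\varsigma\in S_N.
\end{equation}
On $S_N$ this map is self-adjoint and non-negative, with kernel $\{\varsigma\in S_N\mid\varsigma\xi=0\}$. For $f\in\C^d$ let $\Sigma(\xi)f:=\bC\eps_w(0)$ be the boundary stress of the decaying solution with traction $f$, that is, with $w(0)=M(\xi)^{-1}f$. Then
\begin{equation}\label{Sig}
(\Sigma(\xi)f)N=f,\qquad\langle\Sigma(\xi)f,\varsigma\rangle=\eps_w(0):\varsigma=i(\varsigma\xi)\cdot M(\xi)^{-1}f\quad\text{for }\varsigma\in S_N.
\end{equation}
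Comparing with (\ref{Yf}) we obtain
\begin{equation}\label{even}
\Sigma(\xi)(iz\xi)+\Sigma(-\xi)(-iz\xi)=-Y(\xi)z.
\end{equation}

\subsection{Eigenvalues which cannot be split}
Fix a window $B$. After pulling the quadratic forms back to $\Omega$, the min-max principle and Korn's inequality show that each $\Lambda_k$ is continuous with respect to the $C^1$-norm of the deformation. Hence the sets $\{X\mid\Lambda_k(X)<\Lambda_{k+1}(X)\}$ are open, and both theorems follow once we know that these sets are dense.

Suppose that one of them is not dense, so that $\Lambda_k=\Lambda_{k+1}$ on a non-empty open set. The multiplicity of $\Lambda_k$ is upper semicontinuous, so it is constant near a point of this set at which it is minimal. We may therefore work under the following assumption, which Sections \ref{S4} and \ref{S5} will refute.

\medskip
\noindent\textbf{(R)} \textit{There are $k\geq1$, $m\geq2$ and a non-empty open set $\cU\subseteq\cX(B)$ such that $\Lambda=\Lambda_k(X)$ has multiplicity exactly $m$ for every $X\in\cU$.}

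\medskip
We choose a small, non-empty, relatively open set $\Gamma\subset\partial\Omega$ with closure in $B$. We shrink $\Gamma$ and $\cU$ so that the normals of all $\Gamma_X:=(\id+X)(\Gamma)$, $X\in\cU$, lie in one open hemisphere $\cN$. Let $E(X)$ be the real eigenspace of $\Lambda$. Its elements are smooth up to $\Gamma_X$. We call $U=u_1+iu_2$ a \textit{null eigenfield} if $u_1,u_2\in E(X)$ are $L^2$-orthonormal. Its \textit{state} is the function $z:\Gamma_X\to Z$ given by
\[
z:=\partial_NU\quad\text{(clamped window)},\qquad z:=\sigma(U)\quad\text{(free window)}.
\]

We will use the following form of unique continuation.

\begin{lem}\label{ucp}
An eigenfield for which $u$ and $\sigma(u)N$ both vanish on a non-empty open subset of $\Gamma_X$ is zero.
\end{lem}
\noindent\underline{Proof of Lemma \ref{ucp}:} Extended by zero across this subset, $u$ is a weak solution of the elliptic system $(L-\Lambda)u=0$, which has constant coefficients. It is therefore real analytic, and $\Omega_X$ is connected. $\square$

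\medskip
Next we describe the variations. Fix $X\in\cU$ and a real $h\in C_c^\infty(\Gamma_X)$. Choose $V\in C_c^\infty(B,\R^d)$ which equals $hN$ on $\partial\Omega_X$. For small $t$ the field $X_t:=X+tV\circ(\id+X)$ lies in $\cU$, and $\Omega_{X_t}=(\id+tV)(\Omega_X)$. Pulled back to $\Omega_X$, the quadratic forms of (\ref{evp}) depend analytically on $t$. The spectral projection onto the $m$ eigenvalues near $\Lambda$ is therefore analytic in $t$ \cite[Chapter VII]{Ka}, and by (R) these $m$ eigenvalues coincide. Applying the projection and the Gram--Schmidt process, we continue any orthonormal basis $u_1,\dots,u_m$ of $E(X)$ to orthonormal bases of $E(X_t)$. By boundary regularity they are jointly smooth in $(t,x)$ up to the boundary inside $B$.

Let a prime denote the derivative at $t=0$ at a fixed point $x$. For $u=u_a$ we have $(L-\Lambda)u'=\Lambda'u$ in $\Omega_X$. Outside $\operatorname{supp}h$ the field $u'$ satisfies the homogeneous boundary conditions of (\ref{evp}), while on $\Gamma_X$
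\begin{equation}\label{bc}
u'=-h\,\partial_Nu\quad\text{(clamped)},\qquad\sigma(u')N=\operatorname{div}_\Gamma(h\,\sigma(u))+\Lambda hu\quad\text{(free)}.
\end{equation}
The first formula comes from differentiating $u_t(x+tV(x))=0$. For the second we differentiate the weak form of (\ref{evp}) with a fixed test field $\phi$, which yields
\begin{equation}\label{weak}
\int_{\Omega_X}\big(\sigma(u'):\eps(\phi)-\Lambda u'\cdot\phi-\Lambda'u\cdot\phi\big)+\int_{\Gamma_X}h\big(\sigma(u):\nabla\phi-\Lambda u\cdot\phi\big)=0.
\end{equation}
Since $\sigma(u)N=0$, only tangential derivatives of $\phi$ enter the last integral, and we may integrate by parts along $\Gamma_X$.

The following lemma is the counterpart of the polarisation argument in \cite{Ge}.

\begin{lem}[Pointwise orthogonality]\label{ortho}
Assume (R). For every $X\in\cU$ and every null eigenfield $U$ we have on $\Gamma_X$
\[
\langle z,z\rangle=0\quad\text{(clamped window)},\qquad\langle z,z\rangle=\Lambda\,U\cdot U\quad\text{(free window)}.
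\]
\end{lem}
\noindent\underline{Proof of Lemma \ref{ortho}:} Put $q(u,v):=-\partial_Nu\cdot A(N)\partial_Nv$ in the clamped case and $q(u,v):=\sigma(u):\eps(v)-\Lambda u\cdot v$ in the free case. We claim that
\[
\Lambda'\delta_{ab}=\int_{\Gamma_X}h\,q(u_a,u_b).
\]
In the free case this is (\ref{weak}) with $u=u_a$ and $\phi=u_b$. In the clamped case it follows from Green's formula for $u_a'$ and $u_b$, because $\sigma(u_b)N=A(N)\partial_Nu_b$ on $\Gamma_X$. As $h$ is arbitrary, $q(u_1,u_1)=q(u_2,u_2)$ and $q(u_1,u_2)=0$ at every point of $\Gamma_X$. Thus $q(U,U)=0$. $\square$

\subsection{Differentiating the orthogonality}
We rely on the standard description of solutions of elliptic boundary problems, see \cite{BdM} and \cite[Chapters 10 and 11]{Gr}. Consider a second order elliptic system $P$ near a smooth piece of boundary, with a boundary operator $\mathcal B$ of order $b\in\{0,1\}$. Suppose that the frozen half-space problem has exactly one decaying solution for each $\xi\neq0$ and each datum. Then there is a Poisson operator $\mathcal P$ such that $P\mathcal P$ and $\mathcal B\mathcal P-I$ are smoothing, and $\mathcal P$ is smoothing away from the support of the datum. Moreover, if $Q$ is a differential operator of order $j$, the boundary trace of $Q\mathcal Pf$ is a classical pseudodifferential operator of order $j-b$ applied to $f$. Its principal symbol is obtained by applying the principal part of $Q$ to the frozen solution.

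\begin{lem}\label{psido}
Let $U$ be a null eigenfield, continued as above, and let $f$ be the right-hand side of (\ref{bc}) with $u=U$. Up to adding to $U'$ a complex linear combination of elements of $E(X)$, the following holds on $\Gamma_X$.
\begin{enumerate}
\item In the clamped case $\partial_NU'$ is obtained from $f$ by a classical pseudodifferential operator of order $1$ with principal symbol $D(\xi)$.
\item In the free case $U'$ and $\sigma(U')$ are obtained from $f$ by classical pseudodifferential operators of orders $-1$ and $0$. The latter has principal symbol $\Sigma(\xi)$.
\end{enumerate}
\end{lem}
\noindent\underline{Proof of Lemma \ref{psido}:} The hypothesis on the frozen problem was checked after (\ref{energy}). Take $P=L-\Lambda$. Multiply $\mathcal Pf$ by a cut-off function supported in $B$ which equals one near the closure of $\Gamma_X$, and correct it by a smoothing term so that it satisfies the boundary condition exactly. Call the result $v$. Then $U'-v$ satisfies the homogeneous boundary conditions, and $(L-\Lambda)(U'-v)=\Lambda'U+g$, where $g$ is a smoothing operator applied to $f$. Let $R$ be the resolvent of $L$ at $\Lambda$ on the orthogonal complement of $E(X)$, extended by zero on $E(X)$. Then $U'-v-Rg$ lies in the complexification of $E(X)$. By local regularity $f\mapsto Rg$ is smoothing near $\Gamma_X$. $\square$

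\medskip
The undetermined element of the eigenspace is harmless, because of the following fact:
\begin{equation}\label{finite}
\text{a classical pseudodifferential operator of finite rank has principal symbol zero.}
\end{equation}
Indeed, let $T$ have order $j$ and principal symbol $p$, and put $h_n:=\chi e^{in\xi\cdot y}$ in a chart, with $\chi$ a test function. Then $n^{-j}Th_n-p(y,\xi)h_n\to0$ locally uniformly. So $n^{-j}Th_n$ tends weakly to zero in a finite-dimensional space. It therefore tends to zero locally uniformly, which forces $p\chi=0$.

\begin{defn}[Relations]
A \textit{relation} is a polynomial $\Phi(N,z)$ in $z\in Z$, with coefficients smooth in $N\in\cN$, which vanishes along $\Gamma_X$ on the state of every null eigenfield, for every $X\in\cU$. For any such polynomial, relation or not, and any smooth unit tangent vector field $\xi$ on $\cN$ we set
\[
(\cY_\xi\Phi)(N,z):=d_z\Phi(N,z)\big[Y(\xi(N))z\big].
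\]
\end{defn}

\begin{prop}\label{key}
Assume (R). If $\Phi$ is a relation, or if $\Phi=\langle z,z\rangle$, then $\cY_\xi\Phi$ is a relation.
\end{prop}
\noindent\underline{Proof of Proposition \ref{key}:} Fix $X\in\cU$ and a null eigenfield $U$. Continue it to null eigenfields $U_t$ of $\Omega_{X_t}$, and follow the boundary point $x+tV(x)$. At $t=0$ the derivative of the normal is $-\nabla_\Gamma h$. The derivative of the state is
\begin{equation}\label{zdot}
\dot z=\partial_NU'+h\,D^2U(N,N)\quad\text{(clamped)},\qquad\dot z=\sigma(U')+h\,\partial_N\sigma(U)\quad\text{(free)}.
\end{equation}
In the clamped case we used that the tangential derivatives of $U$ vanish. If $\Phi$ is a relation, then
\begin{equation}\label{diff}
d_z\Phi[\dot z]-d_N\Phi[\nabla_\Gamma h]=0\quad\text{on }\Gamma_X.
\end{equation}
By Lemma \ref{ortho} this includes $\Phi=\langle z,z\rangle$ in the clamped case. For $\Phi=\langle z,z\rangle$ in the free case the right-hand side of (\ref{diff}) has to be replaced by
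\[
\Lambda'\,U\cdot U+2\Lambda\,U\cdot(U'+h\,\partial_NU).
\]
By Lemma \ref{psido} and (\ref{bc}) this is an operator of order zero applied to $h$, up to an element of a fixed finite-dimensional space.

In every case Lemma \ref{psido} therefore gives a classical pseudodifferential operator of order one which maps all real $h\in C_c^\infty(\Gamma_X)$, and hence all complex ones, into a fixed finite-dimensional space. Its principal symbol is
\[
-d_z\Phi[D(\xi)z]-i\,d_N\Phi[\xi]\quad\text{(clamped)},\qquad d_z\Phi[\Sigma(\xi)(iz\xi)]-i\,d_N\Phi[\xi]\quad\text{(free)},
\]
and it vanishes by (\ref{finite}). We add its values at $\xi$ and $-\xi$. The terms containing $d_N\Phi$ cancel, and by (\ref{Yc}) and (\ref{even}) we are left with $-d_z\Phi[Y(\xi)z]=0$. Since $X$ and $U$ were arbitrary, $\cY_\xi\Phi$ is a relation. $\square$

\section{Proof of Theorem \ref{T1}}\label{S4}
Throughout this section the window is free. We first show that the stress of a null eigenfield vanishes on $\Gamma_X$, and then that the field itself does.

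\begin{prop}\label{nostress}
Assume (R). Then $\sigma(U)=0$ and $U\cdot U=0$ on $\Gamma_X$ for every $X\in\cU$ and every null eigenfield $U$.
\end{prop}
\noindent\underline{Proof of Proposition \ref{nostress}:} Fix a point of $\Gamma_X$, with normal $N$ and state $z$. By the boundary condition $z$ lies in the complexification of $S_N$. Let $\tau\perp N$ be a unit vector. Complete it to an orthonormal basis $\tau,\xi_1,\dots,\xi_{d-2}$ of $N^\perp$, and extend this basis to a smooth orthonormal frame on the hemisphere $\cN$. Put
\[
\Psi:=\tfrac12\cY_\tau\langle z,z\rangle=\langle z,Y(\tau)z\rangle,\qquad\cY:=\sum_{j=1}^{d-2}\cY_{\xi_j},\qquad Y:=\sum_{j=1}^{d-2}Y(\xi_j),
\]
where the sums are zero if $d=2$. By Proposition \ref{key}, $\cY^n\Psi$ is a relation for every $n\geq0$. Now $(\cY^n\Psi)(N,z)$ is the $n$-th derivative at $s=0$ of the entire function $s\mapsto\Psi(N,e^{sY}z)$. Hence
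\[
\Psi(N,e^{sY}z)=0\quad\text{for all }s\in\R.
\]
On $S_N$ the map $Y$ is self-adjoint and non-negative. Its kernel consists of those $\varsigma\in S_N$ which annihilate all the $\xi_j$, so it is spanned by $\tau\otimes\tau$. As $s\to-\infty$, the tensor $e^{sY}z$ therefore converges to
\[
\alpha\,\tau\otimes\tau,\qquad\alpha:=\frac{\langle z,\tau\otimes\tau\rangle}{\langle\tau\otimes\tau,\tau\otimes\tau\rangle}.
\]
By (\ref{Yf}) we get $0=\Psi(N,\alpha\,\tau\otimes\tau)=\alpha^2\,\tau\cdot K(\tau)\tau$, and so $\alpha=0$. The tensors $\tau\otimes\tau$ with $\tau\perp N$ span $S_N$, on which $\langle\cdot,\cdot\rangle$ is positive definite. We conclude that $z=0$. Since $\Lambda>0$, Lemma \ref{ortho} gives $U\cdot U=0$. $\square$

\medskip
\noindent\underline{Proof of Theorem \ref{T1}:} Assume (R) and fix $X\in\cU$ and a null eigenfield $U$. By Proposition \ref{nostress} the datum in (\ref{bc}) reduces to $f=\Lambda hU$. The proposition also applies to every $U_t$, so that (\ref{zdot}) gives
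\[
\sigma(U')+h\,\partial_N\sigma(U)=0\quad\text{on }\Gamma_X.
\]
By Lemma \ref{psido} the left-hand side is now an operator of order zero applied to $h$, up to an element of a fixed finite-dimensional space. From (\ref{finite}) we obtain
\[
\Lambda\,\Sigma(\xi)U+\partial_N\sigma(U)=0\quad\text{for all }\xi\perp N,\ \xi\neq0.
\]
In particular $\Sigma(\xi)U=\Sigma(-\xi)U$. Pairing with $\varsigma\in S_N$ and using (\ref{Sig}) we find $(\varsigma\xi)\cdot K(\xi)U=0$. The vectors $\varsigma\xi$ fill $N^\perp$, so $U$ is at each point a complex multiple of the real vector $K(\xi)^{-1}N$. Together with $U\cdot U=0$ this yields $U=0$ on $\Gamma_X$. As $\sigma(U)N=0$ there as well, Lemma \ref{ucp} shows $U\equiv0$, a contradiction. Hence (R) is false. $\square$

\section{Proof of Theorem \ref{T2} and Corollary \ref{cor}}\label{S5}
\noindent\underline{Proof of Theorem \ref{T2}:} Assume (R). By Lemma \ref{ortho} and two applications of Proposition \ref{key}, the state $z=\partial_NU$ of a null eigenfield satisfies
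\begin{equation}\label{three}
\langle z,z\rangle=\langle z,Y(\xi)z\rangle=\langle Y(\xi)z,Y(\xi)z\rangle=0\quad\text{for all unit }\xi\perp N.
\end{equation}
By Lemma \ref{ucp}, $z$ does not vanish on any non-empty open subset of $\Gamma_X$.

We may assume that the second fundamental form of $\Gamma_X$ is invertible at some point $x_0$. Indeed, a variation with $h=\frac12|x-x_0|^2$ near $x_0$ changes the form at $x_0$ by $\pm t$ times the identity. Hence we find an open piece of $\Gamma_X$ on which $z\neq0$ and which the Gauss map sends diffeomorphically onto an open spherical cap $\cN_0\subset\cN$. We regard $z$ as a smooth function of $N\in\cN_0$. The first equation of (\ref{three}) says that $\operatorname{Re}z$ and $\operatorname{Im}z$ are orthogonal and of equal length with respect to $A(N)$. They therefore span a plane $W(N)\subseteq\R^d$, which depends continuously on $N$.

\medskip
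(i) The case $d=2$: Here $\Pi=\R^2$, and by (\ref{Yc}) the second equation of (\ref{three}) reads $z\cdot G(\R^2)^{-1}z=0$. So the basis $\operatorname{Re}z,\operatorname{Im}z$ is orthogonal and of equal length for both $A(N)$ and $G(\R^2)^{-1}$. It follows that $A(N)$ is a multiple of $G(\R^2)^{-1}$ for all $N\in\cN_0$. Since $A$ is a homogeneous polynomial, this holds for all $N$, contrary to Lemma \ref{A1}.

\medskip
(ii) The case $d=3$: By (\ref{three}) the form $\langle\cdot,\cdot\rangle$ vanishes on the complex span of $z$ and $Y(\xi)z$. A subspace of $\C^3$ on which a non-degenerate symmetric bilinear form vanishes has dimension at most one. So $z$ is an eigenvector of $Y(\xi)$, and the eigenvalue is real because $Y(\xi)$ is self-adjoint. Taking real and imaginary parts we obtain, for every $N\in\cN_0$ and every plane $\Pi\ni N$, a number $c>0$ with
\begin{equation}\label{eig}
A(N)w=c\,G(\Pi)^{-1}w\quad\text{for all }w\in W(N).
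\end{equation}

Fix a plane $\Pi$ which meets $\cN_0$, and put $G:=G(\Pi)$ and $Q(\xi):=G^{1/2}A(\xi)G^{1/2}$ for $\xi\in\Pi$. By (\ref{G}) the mean of $Q^{-1}$ over the unit circle of $\Pi$ is $2I$. By (\ref{eig}), for $N\in\Pi\cap\cN_0$ the plane $G^{-1/2}W(N)$ lies in an eigenspace of $Q(N)$. Lemma \ref{A2} therefore gives
\[
Q(\xi)=c(\xi)I+b(\xi)\,v\otimes v
\]
with quadratic forms $b,c$ on $\Pi$ and a constant vector $v\neq0$. If $b\equiv0$, all $A(\xi)$ with $\xi\in\Pi$ are proportional, which Lemma \ref{A1} forbids. So $b$ vanishes on at most two lines. Wherever $b(N)\neq0$, the only eigenspace of $Q(N)$ of dimension at least two is $v^\perp$, and hence $W(N)=G^{1/2}(v^\perp)$. By continuity $W(N)$ is constant on $\Pi\cap\cN_0$.

Any two points of $\cN_0$ lie in a common plane $\Pi$. Thus $W(N)=W$ does not depend on $N$, and by (\ref{eig}) the restrictions of the quadratic forms $A(N)$, $N\in\cN_0$, to $W$ are all proportional. As in (i) this extends to all $A(\xi)$, $\xi\in\R^3$, and contradicts Lemma \ref{A1}.

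\medskip
(iii) The isotropic case with $d\geq3$: For unit $\xi$ we have $A(\xi)^{-1}=\mu^{-1}(I-\kappa\,\xi\otimes\xi)$, where $\kappa:=\frac{\lambda+\mu}{\lambda+2\mu}\in(0,1)$. With $P_\Pi$ the orthogonal projection onto $\Pi$, this gives
\[
G(\Pi)^{-1}=2\mu\Big(I+\frac{\kappa}{2-\kappa}P_\Pi\Big).
\]
The second equation of (\ref{three}) now shows that $(z\cdot\xi)^2$ takes the same value for all unit $\xi\perp N$. On $N^\perp$ the form $(z\cdot\xi)^2$ has rank at most one, while $|\xi|^2$ has rank $d-1\geq2$. So this value is zero and $z\in\C N$. Then $\langle z,z\rangle=0$ forces $z=0$, a contradiction.

\medskip
In every case (R) is false, which proves the theorem. $\square$

\medskip
\noindent\underline{Proof of Corollary \ref{cor}:} The $C^r$-embeddings form an open subset of $C^r(\bar\Omega,\R^d)$. For either boundary condition and each $k$, the set of embeddings with $\Lambda_k<\Lambda_{k+1}$ is open. To see that it is dense, approximate a given embedding by a smooth one $\varphi$, and apply Theorem \ref{T1} or Theorem \ref{T2} to a window of $\varphi(\Omega)$. The embeddings $(\id+X)\circ\varphi$ tend to $\varphi$ as $X\to0$. It remains to intersect these countably many open dense sets. $\square$

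\appendix
\section{Two lemmas on the acoustic tensor}
The first lemma fails for the tensor of Remark \ref{sharp}, so it needs more than strong ellipticity.

\begin{lem}\label{A1}
Let $\bC$ be an elasticity tensor and $W\subseteq\R^d$ a plane. Then the restrictions to $W$ of the quadratic forms $A(\xi)$, $\xi\in W\setminus\{0\}$, are not all proportional.
\end{lem}
\noindent\underline{Proof of Lemma \ref{A1}:} Write $\mathcal E(\eps):=\bC\eps:\eps$. If the claim fails, then by (\ref{acoustic}) we have $\mathcal E(\xi\odot\eta)=a(\xi)p(\eta)$ for $\xi,\eta\in W$, with positive definite quadratic forms $a$ and $p$. The left-hand side is symmetric in $\xi$ and $\eta$, so after a rescaling $a=p$. Let $e_1,e_2$ be a $p$-orthonormal basis of $W$. Then $\mathcal E(e_1\otimes e_1)=\mathcal E(e_2\otimes e_2)=1$ and
\[
\mathcal E(e_1\otimes e_1-e_2\otimes e_2)=\mathcal E\big((e_1+e_2)\odot(e_1-e_2)\big)=4.
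\]
The parallelogram law gives $\mathcal E(e_1\otimes e_1+e_2\otimes e_2)=0$, but $\mathcal E$ is positive definite. $\square$

\begin{lem}\label{A2}
Let $Q(\xi)$, $\xi\in\R^2$, be a real symmetric $3\times3$ matrix whose entries are quadratic forms and which is positive definite for $\xi\neq0$. Suppose that the mean of $Q^{-1}$ over the unit circle is a multiple of $I$, and that $Q(\xi)$ has a repeated eigenvalue for all $\xi$ in an arc of the unit circle. Then $Q(\xi)=c(\xi)I+b(\xi)\,v\otimes v$ for quadratic forms $b,c$ and a constant vector $v\neq0$.
\end{lem}
\noindent\underline{Proof of Lemma \ref{A2}:} The characteristic polynomial of $Q$ is a monic cubic over $\R[\xi]$. Its discriminant is a homogeneous polynomial which vanishes on an arc, and hence identically. So the cubic has a repeated irreducible factor over the field $\R(\xi)$, and this factor must be linear. By Gauss' lemma its root $c$ is a polynomial. Since $c(\xi)$ is the repeated eigenvalue of $Q(\xi)$, it is a positive definite quadratic form, and $Q-cI$ has rank at most one everywhere.

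If $Q=cI$ we are done. Otherwise we can write $Q-cI=b\,v\otimes v$, where $v$ is a vector of coprime polynomials and $b\in\R(\xi)$. The products $v_iv_j$ are coprime as well, so $b$ is a polynomial. Each non-zero $bv_j^2$ is homogeneous of degree two. Hence either $v$ is constant and $b$ is a quadratic form, which is the claim, or $v$ is linear and $b$ is a non-zero constant. In the second case
\[
Q^{-1}=\frac1cI-b\,\frac{v\otimes v}{c\,(c+b|v|^2)},
\]
where $c+b|v|^2$ is an eigenvalue of $Q$ and thus positive on the unit circle. The mean of the last fraction is positive semidefinite and non-zero. Its rank is at most two, because the values of $v$ lie in a plane. It is therefore not a multiple of $I$, which contradicts our assumption. $\square$

\end{document}
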